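# Uniqueness of Dipolar Dark Solitons and Their Instability Below a Critical Speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous account of moving dark solitons in a quasi-one-dimensional dipolar condensate, keeping the full dipolar kernel, when the waveguide is narrow compared with the healing length. For attractive dipoles the soliton of a given speed is unique, and a single critical speed separates orbitally unstable solitons from orbitally stable ones. As the phonon instability is approached, this speed tends to the universal value $0.348$ in units of the speed of sound. Slow solitons therefore lose stability while the uniform gas is still stable. For repulsive dipoles, away from the Landau speed, we construct solitons and prove them stable. In both cases we obtain the effective mass in closed form to leading order.

## I. Introduction

A dark soliton is a dip in density that moves through a repulsive fluid without spreading. For contact interactions in one dimension there is exactly one such wave at each subsonic speed, and the moving ones are orbitally stable [1]. Condensates of strongly magnetic atoms add a long-range anisotropic interaction [2], and it is natural to ask how much of this picture survives.

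Dipolar dark solitons were computed in Refs. [3,4]. Edmonds, Bland, O'Dell and Parker [5] then surveyed them numerically across the speed, dipolar strength, polarization angle and condensate width. They related the stability of the solitons to the phonon and roton instabilities of the background. They also concluded that isolated solitons keep their form throughout parameter space, although they noticed an unusual effective mass near the phonon instability.

Less has been proved. De Laire and Mennuni [6] established stability of sets of energy minimizers for kernels with a $C^3$ Fourier transform, a condition that the dipolar kernel violates. De Laire and López-Martínez [7] proved existence at all subsonic speeds for a class that includes attractive dipoles. They left open uniqueness, stability, and whether some kernels give unstable solitons. Symmetric solitons and the limit of contact interactions are treated in Ref. [8].

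A related model arises in optics, where a weakly nonlocal response is replaced by a second derivative. The resulting local, quasilinear equation has explicit solitons [9,10], and Le Quiniou [11] showed that the slow ones are unstable at strong coupling. Our limiting profile and limiting threshold are those of that model. Its results do not carry over directly. The $1/z^3$ dipolar tail has infinite second moment, so the usual Taylor expansion of the kernel does not exist. The limit is also singular, since a bounded operator is replaced by one of second order.

Here we prove uniqueness and a sharp stability dichotomy for the nonlocal dipolar equation itself. To our knowledge these are the first such results for this kernel, and the first proof that a dark soliton of a one-dimensional cubic nonlocal Gross–Pitaevskii equation can be unstable.

Section II sets out the model. Section III extracts the soliton length scale from the spectrum of the uniform gas and states the theorem. The solitons and their effective mass are obtained in Sec. IV, and their stability is decided in Sec. V. Section VI concludes, and an appendix contains the proof of uniqueness.

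## II. Mean-Field Equation for the Dipolar Gas

We use the one-dimensional equation of Ref. [5]. Density is measured in units of the background density $n_0$, length in units of the healing length $\xi$, and speed in units of the speed of sound. After removing a uniform phase rotation, the equation is

$$i\psi_t=-\tfrac12\psi_{zz}-V\psi,\qquad V=W\eta,\qquad \eta=1-n,\qquad n=|\psi|^2. \tag{1}$$

The operator $W$ is the Fourier multiplier

$$\widehat W(k)=1+\lambda f(\sigma^2k^2/2),\qquad f(x)=x\gamma(x),\qquad \gamma(x)=e^xE_1(x)=\int_0^\infty\frac{e^{-t}}{x+t}\,dt. \tag{2}$$

Here $\sigma=l_\perp/\xi$, with $l_\perp$ the transverse oscillator length. Let $\theta$ be the polarization angle, $p_\theta=(3\cos^2\theta-1)/2$, $a_{\rm sc}$ the scattering length, and $a_{\rm dd}=\varepsilon_{\rm dd}a_{\rm sc}$. Then

$$\lambda=\frac{3\varepsilon_{\rm dd}p_\theta}{1-\varepsilon_{\rm dd}p_\theta},\qquad \sigma^2=2n_0(a_{\rm sc}-a_{\rm dd}p_\theta),\qquad \alpha:=\lambda\sigma^2=6n_0a_{\rm dd}p_\theta .$$

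The dipoles attract along the axis when $\alpha>0$ and repel when $\alpha<0$. Tuning $a_{\rm sc}$ to the phonon instability sends $\sigma\to0$ at fixed $\alpha$.

Where $\psi\neq0$, let $\nu$ be the gradient of its phase and put $U=(\eta,\nu)\in\mathcal X=H^1\times L^2$. The energy and momentum are

$$E=\int\Big[\frac{\eta'^2}{8n}+\frac{n\nu^2}{2}+\frac{\eta V}{2}\Big]dz,\qquad P=-\int\eta\nu\,dz .$$

In the sense of distributions, Eq. (1) becomes $U_t=\mathcal JE'(U)$, where $\mathcal J(w_1,w_2)=(w_2',w_1')$.

Since $W$ is bounded on every Sobolev space, the standard semilinear theory applies [6,12]. Equation (1) is locally well posed in $\psi(0)+H^1$ for data of finite energy. The solution persists, and conserves $E$ and $P$, while $U$ stays bounded in $\mathcal X$ and $n$ stays away from zero.

A *dark soliton* of speed $s\in(0,1)$ is a nonconstant solution $\psi=u(z-st)$ with $u',\eta\in L^2$. We call it *orbitally stable* if every solution starting close enough to it in $\mathcal X$ remains, for all time, as close as desired to the set of its translates. Otherwise it is *orbitally unstable*.

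The profile solves $\frac12u''-isu'+Vu=0$, so $u'$ and $\eta$ lie in every $H^k$. Put $\Theta=|u'|^2/2$. Multiplying by $\bar u$ and by $\bar u'$ gives, as in Ref. [7], the relations $\operatorname{Im}(\bar uu')=-s\eta$, $\Theta'=V\eta'$, and

$$\mathcal R(\eta):=-\tfrac14\eta''+nV-s^2\eta-\Theta=0, \tag{3}$$

$$2n\Theta=\tfrac14\eta'^2+s^2\eta^2. \tag{4}$$

By Eq. (4), $n$ never vanishes. Eliminating $\Theta$ and writing $\rho=\sqrt n$ gives

$$\mathcal E(\eta):=\frac{\rho''}{2\rho}-\frac{s^2}{2}\Big(\frac1{n^2}-1\Big)+V=0. \tag{5}$$

Conversely, define $\Theta=\int_{-\infty}^zV\eta'$ and suppose that $\eta\neq0$ lies in every $H^k$ and solves Eq. (3). The two sides of Eq. (4) then have the same derivative, so Eq. (4) holds. Hence $n>0$, Eq. (5) holds, and $u=\rho\exp(-is\int\eta/n)$ is a dark soliton.

With this definition of $\Theta$, differentiation also gives

$$(\mathcal R-n\mathcal E)'=n'\mathcal E \tag{6}$$

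for every $\eta\in H^2$ with $n>0$.

## III. Spectrum of the Uniform Gas and the Soliton Scale

The squared phase velocity of a Bogoliubov wave is $k^2/4+\widehat W(k)$. Put $a=1-s^2$, and let $\kappa>0$ be the wavenumber at which this quantity equals $1+a$:

$$\kappa^2/4+\lambda f(\sigma^2\kappa^2/2)=a .$$

The left side is increasing wherever it is positive, so $\kappa$ is unique. Define

$$q=\frac{\sigma^2\kappa^2}{2},\qquad \beta=\frac{\kappa^2}{4a},\qquad b=\lambda f(q)=a(1-\beta).$$

These quantities satisfy

$$q=2\sigma^2a\beta,\qquad 1/\beta=1+2\alpha\gamma(q). \tag{7}$$

The number $b=\widehat W(\kappa)-1$ decides stability, through the function

$$\Sigma(b)=2\int_0^1\Big(3h-\frac1h\Big)dr,\qquad h=\sqrt{1-b+br^2}. \tag{8}$$

This function is strictly decreasing on $(-\infty,1)$, with $\Sigma(0)=4$. For $0<b<1$,

$$\Sigma(b)=3-(3b-1)\frac{\operatorname{artanh}\sqrt b}{\sqrt b}.$$

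It therefore has a single zero, $b_*\simeq0.879$. We put $s_*=\sqrt{1-b_*}\simeq0.348$.

Fix $\alpha_0>0$, $\beta_0>1$ and $0<\delta<1/20$. We consider two ranges of parameters, both with $0<s<1$:

- **(A)** attractive dipoles: $0\le\alpha\le\alpha_0$ and $b\le1-\delta$;
- **(R)** repulsive dipoles: $\alpha<0$ and $\beta\le\beta_0$.

Since $b\le1-s^2$ for $\alpha\ge0$, range (A) contains every speed $s\ge\sqrt\delta$. Constants $c,C>0$ depend only on $\alpha_0,\beta_0,\delta$. The symbol $o(1)$ refers to $\sigma\to0$, uniformly over both ranges.

**Theorem.** *There is $\sigma_0>0$ such that the following hold for $\sigma\le\sigma_0$.*

*(i) In both ranges there is a dark soliton of speed $s$ with $\eta(z)=a[Z_b(\kappa z)+o(1)]$ uniformly in $z$, where $Z_b$ is the profile defined in Sec. IV A. Its effective mass is*

$$m_\star=\frac{dP}{ds}=-\frac{2(1-s^2)}{\kappa}\,\big[\Sigma(b)+o(1)\big]. \tag{9}$$

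*(ii) In range (A) it is the only dark soliton of speed $s$, up to translation and a constant phase.*

*(iii) In range (A) there is $s_c(\lambda,\sigma)\in[0,1)$ such that the soliton is orbitally stable for $s>s_c$ and orbitally unstable for $s<s_c$. It is stable whenever $b\le b_*-\delta$ and unstable whenever $b\ge b_*+\delta$.*

*(iv) In range (R) it is orbitally stable.*

At fixed $\alpha>0$, Eq. (7) gives $\beta\to0$ as $\sigma\to0$, so $b\to1-s^2$. Choosing $\delta$ small yields the following.

**Corollary.** *Fix $n_0$, $a_{\rm dd}$ and $\theta$ with $\alpha>0$, and fix $s\in(0,1)$. When the scattering length is close enough to the phonon threshold, on its stable side, the dark soliton of speed $s$ is unique. It is orbitally unstable if $s<s_*$ and orbitally stable if $s>s_*$.*

To prove the theorem we rescale by $y=\kappa z$ and $\eta=a\zeta(y)$, and introduce the multipliers

$$M(k)=\frac{f(qk^2)}{f(q)},\qquad A(k)=1+\beta k^2+(1-\beta)M(k).$$

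Then $V=a(\zeta+bM\zeta)$. Setting $\ell=\sqrt{q/t}$ in Eq. (2) gives

$$M(k)=\int\frac{k^2(1+\ell^2)}{1+k^2\ell^2}\,d\omega(\ell),\qquad d\omega=\frac{e^{-t}\,dt}{(q+t)\gamma(q)} .$$

The measure $\omega$ is a probability measure. It concentrates at $\ell=0$, because

$$\omega\{\ell>r\}\le\frac{\ln(1+r^{-2})}{\gamma(q)}=o(1)\qquad\text{for each } r>0 .$$

Hence $0\le M\le\max(1,k^2)$, and $M\to k^2$ locally uniformly.

Next define the averaged derivatives

$$D_\ell^\pm w(y)=\sqrt{1+\ell^2}\int_0^\infty e^{-t}w'(y\pm\ell t)\,dt .$$

Their symbols are $ik\sqrt{1+\ell^2}/(1\mp ik\ell)$, so $M=-\int D_\ell^+D_\ell^-\,d\omega$. Let $B(w_1,w_2)$ be the symmetric bilinear map with

$$B(w,w)=\int D_\ell^+w\,D_\ell^-w\,d\omega .$$

With $\phi=(1-\ell^2\partial^2)^{-1}w$, the integrand is $(1+\ell^2)(\phi'^2-\ell^2\phi''^2)$, whose derivative is $2(1+\ell^2)\phi''w'$. Therefore

$$B(w,w)'=-2w'Mw. \tag{10}$$

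We give $H^2$ the norm $\|w\|_A=\|Aw\|_2$.

**Lemma 1.** *For small $\sigma$ the following hold in both ranges.*

*(a) $A\ge c(1+k^2)^{7/8}$ and $M\le CA$. Thus $\|w\|_{H^{7/4}}+\|Mw\|_2\le C\|w\|_A$.*

*(b) If $0\le Z(y)\le1$, then $T=A-bZM$ is invertible from $H^2$ to $L^2$, and $\|w\|_A\le C\|Tw\|_2$.*

*(c) $\|B(w_1,w_2)-w_1'w_2'\|_p\le o(1)\|w_1\|_A\|w_2\|_A$ for $p=1,2$.*

*Proof.* Consider range (A) first. Here $0<\beta\le1$, so $M\le1+k^2$ gives $A\ge M$. Hence $\|bZMw\|_2\le(1-\delta)\|w\|_A$, which proves (b).

For (a) we use the standard bounds $1/(1+x)\le\gamma(x)\le\ln(1+1/x)$. If $1\le k^2\le1/q$, then $\gamma(q)-\gamma(qk^2)\le\ln k^2$ and $\gamma(qk^2)\ge1/2$. Consequently

$$M=\frac{k^2\gamma(qk^2)}{\gamma(q)}\ge\frac{k^2}{1+2\ln k^2}.$$

If $k^2\ge1/q$, Eq. (7) gives $1/\beta\le1+2\alpha_0\ln(1+k^2)$. Since $A\ge\max(1,M,\beta k^2)$, (a) follows.

In range (R), $M\le k^2+1/\beta_0$ for small $\sigma$, and so

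$$(\beta-1)M\le(1-1/\beta_0)(1+\beta k^2).$$

This gives $A\ge(1+k^2)/\beta_0$ and hence (a). It also gives (b), by a Neumann series for $T=(1-\beta\partial^2)-(\beta-1)(1-aZ)M$.

For (c), the symbol of $D_\ell^\pm-\partial$ is bounded by $C\min(1,\ell^{1/2})(1+|k|)^{3/2}$. This operator therefore maps $H^{7/4}$ into $H^{1/4}\subset L^2\cap L^4$ with norm at most $C\min(1,\ell^{1/2})$. Now use Hölder's inequality and the concentration of $\omega$. ∎

## IV. Soliton Solutions

By Eq. (10), $\Theta=a^2[\zeta^2-bB(\zeta,\zeta)]/2$. Equation (3) becomes

$$A\zeta=N(\zeta,\zeta),\qquad N(\zeta,\zeta):=\tfrac32\zeta^2+b\zeta M\zeta-\tfrac b2B(\zeta,\zeta), \tag{11}$$

with $N$ symmetric and bilinear. Equation (4) becomes

$$\beta\zeta'^2+(1-\beta)(1-a\zeta)B(\zeta,\zeta)=\zeta^2(1-\zeta). \tag{12}$$

Equation (11) is quadratic and contains no factor $1/n$, which allows estimates that are uniform in the speed. In particular, Lemma 1 gives $\|N(w_1,w_2)\|_2\le C\|w_1\|_A\|w_2\|_A$.

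### A. Solitons of the local limit

Replacing $M$ by $-\partial^2$ and $B(\zeta,\zeta)$ by $\zeta'^2$ gives

$$(1-bZ)Z''=Z-\tfrac32Z^2+\tfrac b2Z'^2,\qquad (1-bZ)Z'^2=Z^2(1-Z). \tag{13}$$

For $b<1$, let $Z=Z_b$ solve the first equation with $Z(0)=1$ and $Z'(0)=0$. It then satisfies the second. It is even, positive, decreasing in $|y|$, and smooth in $(y,b)$, and it decays exponentially together with its derivatives. This is the profile of Refs. [9,10].

The linearization about $Z$ is the Sturm–Liouville operator

$$\mathcal D_0=-\partial(1-bZ)\partial+1-3Z+bZ'' .$$

Its kernel in $L^2$ is spanned by $Z'$, and $Z''(0)\ne0$.

### B. Solitons of the dipolar equation

Write $\mathcal D_\zeta=A-2N(\zeta,\cdot)$ for the linearization of Eq. (11) at $\zeta$.

**Proposition 1.** *There is $r_0>0$ such that, for small $\sigma$, Eq. (11) has exactly one even solution with $\|\zeta-Z_b\|_A\le r_0$. It satisfies $\|\zeta-Z_b\|_A=o(1)$. Both $\mathcal D_{Z_b}$ and $\mathcal D_\zeta$ are invertible on even functions and obey*

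$$\|w\|_A\le C\|\mathcal Dw\|_2\qquad\text{whenever } w'(0)=0. \tag{14}$$

*Proof.* Since $MZ\to-Z''$ in $L^2$, Lemma 1(c) gives

$$\mathcal D_Z=T-\mathcal C+o(1),\qquad \mathcal Cw=(3Z-bZ'')w-bZ'w',$$

in the operator norm from $(H^2,\|\cdot\|_A)$ to $L^2$. The operator $\mathcal C$ is compact from $H^{7/4}$ to $L^2$. By Lemma 1(b), $\mathcal D_Z$ is therefore Fredholm of index zero on even functions.

Suppose that Eq. (14) fails for $\mathcal D_Z$. Then there are $\sigma_j\to0$ and $w_j$ with $\|w_j\|_A=1$, $w_j'(0)=0$ and $\mathcal D_Zw_j\to0$. Pass to a subsequence along which $\beta$ and $b$ converge, and $w_j\to w$ weakly in $H^{7/4}$ and locally in $C^1$.

The sequences $Aw_j$ and $Mw_j$ are bounded in $L^2$. Testing against Schwartz functions shows that their weak limits are $w-w''$ and $-w''$. Thus $\mathcal D_0w=0$ and $w'(0)=0$, so $w=0$. It follows that $\mathcal Cw_j\to0$ and then that $Tw_j\to0$, which contradicts Lemma 1(b).

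For even $w=\zeta-Z$, Eq. (11) reads

$$\mathcal D_Zw=N(w,w)-[AZ-N(Z,Z)]. \tag{15}$$

The bracket is $o(1)$ in $L^2$ by Eq. (13). The contraction principle gives the solution and its local uniqueness. Finally, $\mathcal D_\zeta-\mathcal D_Z=o(1)$. ∎

At fixed parameters $M$ is bounded and $\beta>0$, so Eqs. (10) and (11) put $\zeta$ in every $H^k$. By Sec. II it yields a dark soliton, with the profile asserted in (i). Part (ii) is proved in the Appendix.

### C. Energy, momentum and effective mass

The energy is $E=\int(\Theta+\eta V/2)\,dz$. In scaled variables,

$$E=\frac{a^2}{\kappa}\,e(\zeta),\qquad e(\zeta)=\int\Big[\zeta^2+\frac b2\big(\zeta M\zeta-B(\zeta,\zeta)\big)\Big]dy. \tag{16}$$

To differentiate in the speed, replace $1-s^2$ by $\mu a$ while keeping the scaling constants $a,\kappa,\beta,b$ fixed. Equation (11) becomes $A\zeta+(\mu-1)\zeta=N(\zeta,\zeta)$. The implicit function theorem gives a smooth branch near $\mu=1$, which by local uniqueness is the branch of Proposition 1. Its derivatives at $\mu=1$ solve

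$$\mathcal D_\zeta\dot\zeta=-\zeta,\qquad \mathcal D_\zeta\ddot\zeta=2N(\dot\zeta,\dot\zeta)-2\dot\zeta .$$

The corresponding branch of the local equation is $Z^{(\mu)}(y)=\mu Z_{\mu b}(\sqrt\mu\,y)$. Its derivatives $\dot Z$ and $\ddot Z$ are smooth, even and exponentially decaying. They satisfy the two equations above up to errors that are $o(1)$ in $L^2$. Equation (14) then gives $\|\dot\zeta-\dot Z\|_A=o(1)$, and in turn $\|\ddot\zeta-\ddot Z\|_A=o(1)$.

For any two of $Z,\dot Z,\ddot Z$, both $\int w_1Mw_2$ and $\int B(w_1,w_2)$ equal $\int w_1'w_2'+o(1)$. The terms multiplying $b$ in Eq. (16) therefore cancel in the limit. So the first two $\mu$-derivatives of $e$ agree, up to $o(1)$, with those of

$$\int (Z^{(\mu)})^2dy=4\int_0^{\sqrt\mu}(\mu-r^2)\sqrt{1-b\mu+br^2}\,dr .$$

To obtain this formula we used $(1-bZ^{(\mu)})(Z^{(\mu)\prime})^2=(Z^{(\mu)})^2(\mu-Z^{(\mu)})$ and substituted $Z^{(\mu)}=\mu-r^2$. Its $\mu$-derivative is $\sqrt\mu\,\Sigma(\mu b)$. At fixed $\lambda$ and $\sigma$ we conclude that

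$$\frac{dE}{da}=\frac a\kappa\big[\Sigma(b)+o(1)\big],\qquad \frac{d^2E}{da^2}=\frac1\kappa\big[\tfrac12\Sigma(b)+b\Sigma'(b)+o(1)\big]. \tag{17}$$

A soliton is a critical point of $E-sP$, so $dE/ds=s\,dP/ds$. Thus $dP/ds=-2\,dE/da$, which proves Eq. (9). For $\lambda=0$ the leading term is $-4\sqrt{1-s^2}$, the known mass of the nondipolar soliton.

In range (R) we have $b<0$ and $\Sigma(b)>4$, so $dP/ds<0$.

In range (A), choose $\delta'\le\delta$ such that $\Sigma/2+b\Sigma'<0$ on $|b-b_*|\le\delta'$. By Eq. (17), for small $\sigma$ the derivative $dE/da$ is:

- positive where $b\le b_*-\delta'$;
- negative where $b\ge b_*+\delta'$;
- strictly decreasing in $a$ in between.

Now $b$ is nondecreasing in $a$ and tends to zero with $a$. Hence $dP/ds$ has at most one zero $s_c$ in the range, and we put $s_c=0$ if it has none. It is negative for $s>s_c$ and positive for $s<s_c$.

## V. Dynamics Near a Soliton

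To prove (iii) and (iv), it remains to show that $dP/ds<0$ implies stability and that $dP/ds>0$ implies instability. This criterion is familiar for local equations [1,13]. We verify its spectral hypothesis and then adapt the method of Refs. [1,14].

### A. Second variation

Let $S=E-sP$, and let $\mathcal H=S''(U_s)$ be its Hessian at the soliton $U_s$.

**Proposition 2.** *The form $\mathcal H$ has exactly one negative direction, its kernel is spanned by $U_s'$, and it is coercive on a subspace of $\mathcal X$ of codimension two.*

*Proof.* Completing the square gives

$$S=I(\eta)+\tfrac12\int n\,(\nu+s\eta/n)^2dz,\qquad I'(\eta)=\mathcal E(\eta).$$

For $r=(w,w_2)$ it follows that

$$\langle\mathcal Hr,r\rangle=\langle\mathcal Lw,w\rangle+\int n\,(w_2+sw/n^2)^2dz,\qquad \mathcal L=\mathcal E'(\eta).$$

It suffices to study $\mathcal L$, which equals $-\partial(4n)^{-1}\partial+W-s^2$ plus a decaying potential. Since $n\to1$, its essential spectrum is the range of $k^2/4+\widehat W(k)-s^2=aA(k/\kappa)$. This is bounded away from zero.

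If $\mathcal Lw=0$, linearizing Eq. (6) shows that $\mathcal R'(\eta)w$ is constant. It lies in $L^2$, so it vanishes. After rescaling, $w$ is in the kernel of $\mathcal D_\zeta$, which has dimension at most one by Eq. (14). Hence $\ker\mathcal L$ is spanned by $\eta'$.

Now move $\lambda$ to zero at fixed $\sigma$ and $s$. The parameters stay within (A) or (R). The fixed point of Proposition 1 varies continuously in $H^2$, and zero remains a simple isolated eigenvalue of $\mathcal L$. The number of negative eigenvalues is therefore constant.

At $\lambda=0$, $\mathcal L$ is a Sturm–Liouville operator and $\eta'$ has exactly one zero, so this number is one. Ellipticity upgrades positivity on the remaining spectral subspace to coercivity in $H^1$. ∎

### B. Stability and instability

Fix a smooth, compactly supported pair $\chi$ with $\langle U_s',\chi\rangle\ne0$. In this subsection constants may depend on the soliton, and $\|\cdot\|$ is the norm of $\mathcal X$.

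While a solution stays near the translates of $U_s$, the implicit function theorem provides a $C^1$ position $x(t)$ such that

$$U(t,\cdot+x(t))=U_s+r(t),\qquad \langle r,\chi\rangle=0 .$$

The norm $\|r\|$ is comparable to the distance from those translates. Since $\mathcal JP'(U)=-U'$,

$$r_t=\mathcal JS'(U_s+r)+(\dot x-s)(U_s+r)'. \tag{18}$$

Testing against $\chi$ gives $|\dot x-s|\le C\|r\|$.

Let $Y$ be any vector with $\langle\mathcal HY,Y\rangle<0$. By Proposition 2, $\mathcal H$ is coercive on the subspace where $\langle\mathcal HY,r\rangle=\langle r,\chi\rangle=0$. Splitting off the component of $r$ along $Y$ and using Taylor's formula, we obtain

$$S(U_s+r)-S(U_s)+C\langle\mathcal HY,r\rangle^2\ge c\|r\|^2 \tag{19}$$

for all small $r$ with $\langle r,\chi\rangle=0$. Differentiating $S'(U_s)=0$ in $s$ also gives

$$\mathcal H\,\partial_sU_s=P'(U_s),\qquad \langle\mathcal H\,\partial_sU_s,\partial_sU_s\rangle=dP/ds .$$

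*Negative mass.* If $dP/ds<0$, take $Y=\partial_sU_s$. Then

$$\langle\mathcal HY,r\rangle=P(U_s+r)-P(U_s)+O(\|r\|^2).$$

Conservation of $S$ and $P$, together with Eq. (19), gives $\|r(t)\|^2\le C\|r(0)\|^2+C\|r(t)\|^4$. A continuity argument yields $\|r(t)\|\le C\|r(0)\|$ for all time. The soliton is stable.

*Positive mass.* If $dP/ds>0$, let $Y_0$ be a negative direction of $\mathcal H$. Put $Y_1=Y_0-\tau\,\partial_sU_s$, choosing $\tau$ so that $\langle P'(U_s),Y_1\rangle=0$. Then

$$\langle\mathcal HY_1,Y_1\rangle=\langle\mathcal HY_0,Y_0\rangle-\tau^2\,dP/ds<0 .$$

Vectors $\mathcal J\phi$ with $\phi$ smooth and compactly supported are dense in $\mathcal X$. We can therefore choose $Y=\mathcal J\phi$ with $\langle P'(U_s),Y\rangle=0$ and $\langle\mathcal HY,Y\rangle<0$. This choice gives $\langle U_s',\phi\rangle=\langle P'(U_s),Y\rangle=0$. Testing Eq. (18) against $\phi$ yields

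$$\frac d{dt}\langle r,\phi\rangle=-\langle\mathcal HY,r\rangle+O(\|r\|^2). \tag{20}$$

Start from $U_s+\epsilon Y$ with $\epsilon$ arbitrarily small. The conserved quantity $\Delta=S(U_s)-S(U_s+\epsilon Y)$ is positive, and Eq. (19) gives

$$C\langle\mathcal HY,r\rangle^2\ge\Delta+c\|r\|^2 .$$

So $\langle\mathcal HY,r\rangle$ keeps its sign. It also dominates the remainder in Eq. (20) as long as $\|r\|\le r_1$, where $r_1$ does not depend on $\epsilon$. During that time $\langle r,\phi\rangle$ changes monotonically at a rate of at least $c\sqrt\Delta$, while remaining bounded. Hence $\|r\|$ reaches $r_1$ in finite time, and the soliton is unstable. This proves (iii) and (iv). ∎

## VI. Conclusions

In a narrow waveguide, the stability of a moving dipolar dark soliton is governed by one number, $b=\widehat W(\kappa)-1$. Solving $b=b_*$ gives the limiting stability boundary explicitly:

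$$\lambda=\frac{b_*}{f\big(2\sigma^2(s_*^2-s^2)\big)},\qquad 0<s<s_* .$$

Beyond this boundary the soliton has positive effective mass and is unstable, although the uniform gas has neither a phonon nor a roton instability. The stability of the background therefore does not guarantee that of its solitons. The single-soliton evolutions displayed in Ref. [5] have $s=0.5>s_*$, so they are consistent with the theorem.

Our estimates do not give a value for $\sigma_0$, and the convergence in $\sigma$ should be expected to be only logarithmic. As an indication only, at $\sigma=0.1$ the formula places the onset for slow solitons near $\varepsilon_{\rm dd}p_\theta=0.96$.

The theorem does not cover the stationary soliton $s=0$, nor the corner $b>1-\delta$, where $s$ and $\kappa$ are both small. For repulsive dipoles it makes no claim of uniqueness, and it excludes the vicinity of the Landau speed and of the roton instability. Collisions are not treated.

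## Appendix: Uniqueness for Attractive Dipoles

Let $u$ be any dark soliton with $\lambda\ge0$. We use the following form of the theorem that the reciprocal of a complete Bernstein function is a Stieltjes function [15, Theorem 7.3]. Suppose that

$$\Phi(k)=1+c_1k^2+\int\frac{k^2}{k^2+t}\,dm(t),$$

with $c_1\ge0$ and $m$ a finite positive measure on $(0,\infty)$. Then

$$\frac1{\Phi(k)}=\int\frac{d\tau(\ell)}{1+k^2\ell^2} \tag{A1}$$

for a probability measure $\tau$ on $[0,\infty)$, whose mass at zero is $1/\Phi(\infty)$. This applies to both $\widehat W$ and $A$.

### 1. Sign of the density perturbation

We claim that $V\ge0$ and $\eta\ge0$. By Eq. (A1), $\eta=\int V_\ell\,d\tau$ with $V_\ell=(1-\ell^2\partial^2)^{-1}V$.

Suppose that $V$ has a negative global minimum. At that point $V''\ge0$, $V_\ell\ge V$, and $V_\ell''=(V_\ell-V)/\ell^2\ge0$. Hence $\eta\ge V$ and $\eta''\ge0$ there, and Eq. (3) gives $nV\ge s^2\eta$.

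If $\eta\ge0$ at this point, that contradicts $V<0$. If $\eta<0$, then $n>1$ and $(n-s^2)V\ge0$, again a contradiction. So $V\ge0$, and then $\eta\ge0$.

### 2. Symmetry and monotonicity

We use the method of moving planes [16]. By Eq. (2), $W=1+\lambda-\lambda K*{}$, where $K$ is a mixture of two-sided exponentials. It is even, positive, decreasing in $|z|$, and of integral one. For $h=\ln n\le0$, Eq. (5) reads

$$-\tfrac14h''-\tfrac18h'^2+\Gamma(h)=\lambda K*e^h,\qquad \Gamma(h)=\tfrac{s^2}2(e^{-2h}-1)+(1+\lambda)e^h-1 .$$

Since $\Gamma'(0)=\lambda+a$, there is $R$ such that $\Gamma'>\lambda$ on $[h(z),0]$ whenever $|z|>R$.

Put $h_p(z)=h(2p-z)$, which solves the same equation. For $z>p$,

$$K*(e^{h_p}-e^h)(z)=\int_p^\infty\big[K(z-z')-K(z+z'-2p)\big](e^{h_p}-e^h)(z')\,dz'. \tag{A2}$$

The bracket is positive and has integral at most one.

Suppose that $h_p-h$ has a positive maximum $d$ on $(p,\infty)$. At the maximum point the gradient terms cancel. Since $e^{h_p}-e^h\le d$ on $(p,\infty)$, we get $\Gamma(h_p)-\Gamma(h)\le\lambda d$ there. Such a maximum can therefore occur only in $|z|\le R$.

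It follows that $h_p\le h$ on $(p,\infty)$ for all $p\ge R$. Let $p_0$ be the least number such that this inequality holds for all $p\ge p_0$. It is finite because $h\not\equiv0$.

By Eq. (A2), $h-h_{p_0}$ is a nonnegative supersolution of a linear second-order equation with bounded coefficients. Either it vanishes identically, or, by the strong maximum principle and Hopf's lemma, it is positive for $z>p_0$ and $h'(p_0)>0$.

In the second case, continuity gives $h_p\le h$ on $[p,R+1]$ for all $p$ slightly below $p_0$. This rules out a positive maximum and contradicts the definition of $p_0$. Hence, after a translation, $\eta$ is even and nonincreasing in $|z|$.

At $z=0$ we have $\rho''\ge0$ and $V\ge\eta>0$. Equation (5) then gives $s^2(1+n)\ge2n^2$, so $n(0)\le s$. Consequently

$$\zeta(0)\ge\frac{1-s}{a}\ge\frac12. \tag{A3}$$

### 3. Uniform bounds

Take any sequence of dark solitons in range (A) with $\sigma\to0$, centered as above. We omit the index and pass to subsequences freely, so that $a$, $\beta$ and $b$ converge. It suffices to prove that $\|\zeta-Z_b\|_A\to0$. Part (ii) then follows by contradiction from the local uniqueness in Proposition 1.

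By Eqs. (3) and (4) and Step 1,

$$F:=A\zeta=\zeta V/a+\Theta/a^2\ge s^2\zeta^2/2 .$$

We have $\zeta=G*F$, where $G$ is the kernel of $A^{-1}$. By Eq. (A1), $G$ is even, and it is positive, decreasing and convex on $(0,\infty)$.

Let $G_0=e^{-|y|}/2$. Lemma 1(a) and dominated convergence in Fourier space give $G\to G_0$ uniformly and $G'\to G_0'$ in $L^2$. By convexity, $\sum_{i\ge R}\|G'\|_{L^2(i,i+1)}\le G(R-1)$. Therefore

$$\sum_{i\in\mathbb Z}\|G'-G_0'\|_{L^2(i,i+1)}\to0. \tag{A4}$$

Write $\|w\|_{p,u}=\sup_y\|w\|_{L^p(y,y+1)}$. Since $F\ge0$ and $G\ge c$ on $[-1,1]$, we have $\|F\|_{1,u}\le C\zeta(0)$. Equation (A4) then gives $\|\zeta'\|_{2,u}\le C\zeta(0)$. So $\zeta\ge\zeta(0)/2$ on a fixed interval about the origin, and

$$\zeta(0)=\int GF\,dy\ge cs^2\zeta(0)^2 .$$

Also $\zeta(0)<1/a$, because $n>0$. Since $a+s^2=1$, these two bounds give $\zeta(0)\le C$.

By Eq. (A4), $\|\zeta'-G_0'*F\|_{2,u}\to0$. The functions $G_0'*F$ are uniformly bounded. Their derivatives $G_0*F-F$ are uniformly bounded in $\|\cdot\|_{1,u}$. Hence the sequence $\zeta$, with any choice of translations, is precompact in $H^1_{\rm loc}$.

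### 4. Identification of the limit

Let $\zeta\to\zeta_\infty$ in $H^1_{\rm loc}$. The limit is bounded and Lipschitz.

The functions $D_\ell^\pm\zeta$ are bounded in $\|\cdot\|_{2,u}$ uniformly in $\ell$. They approach $\zeta_\infty'$ in $L^2_{\rm loc}$ as $\ell,\sigma\to0$. Hence $B(\zeta,\zeta)\to\zeta_\infty'^2$ in $L^1_{\rm loc}$, and Eq. (12) gives

$$(1-b\zeta_\infty)\zeta_\infty'^2=\zeta_\infty^2(1-\zeta_\infty)\qquad\text{a.e.}$$

The coefficient on the left equals $\beta+(1-\beta)(1-a\zeta_\infty)$, which is nonnegative. So $\zeta_\infty\le1$, and then $1-b\zeta_\infty\ge\delta$.

For a test function $\phi$ we have $M\phi\to-\phi''$ in $L^1$, because $D_\ell^+D_\ell^-\phi$ is bounded in $L^1$ and tends to $\phi''$ as $\ell\to0$. Thus $F\to\zeta_\infty-\zeta_\infty''$ and $V/a\to\zeta_\infty-b\zeta_\infty''$ as distributions. Both sequences are nonnegative, so they converge weakly as measures.

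Since $\zeta$ converges locally uniformly, we may pass to the limit in $F=\zeta V/a+\Theta/a^2$. This gives the first of Eqs. (13), as an identity of measures. Its right side is bounded and $1-b\zeta_\infty\ge\delta$, so $\zeta_\infty$ is a classical solution.

Evenness gives $\zeta_\infty'(0)=0$. The first-order equation and Eq. (A3) then force $\zeta_\infty(0)=1$. Therefore $\zeta_\infty=Z_b$.

### 5. Convergence in norm

Put $w=\zeta-Z_b$. Local uniform convergence and monotonicity give $\|w\|_\infty\to0$. Precompactness of all sequences of translates then gives $\|w'\|_{2,u}\to0$.

Splitting the line into unit intervals, and using $H^{3/4}\subset L^\infty$ on each, gives

$$\|D_\ell^+w\,D_\ell^-w\|_2\le C\|D_\ell^+w\|_{2,u}\|D_\ell^-w\|_{H^{3/4}} .$$

With Lemma 1(a), this yields

$$\|N(w,w)\|_2\le C\big(\|w\|_\infty+\|w'\|_{2,u}\big)\|w\|_A=o(1)\|w\|_A .$$

Equations (14) and (15) now give $\|w\|_A\le o(1)\|w\|_A+o(1)$. Hence $\|w\|_A\to0$, which proves (ii). ∎

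## References

[1] Z. Lin, Adv. Differential Equations **7**, 897 (2002).

[2] T. Lahaye, C. Menotti, L. Santos, M. Lewenstein, and T. Pfau, Rep. Prog. Phys. **72**, 126401 (2009).

[3] K. Pawłowski and K. Rzążewski, *Dipolar dark solitons*, arXiv:1508.07784.

[4] T. Bland *et al.*, *Controllable non-local interactions between dark solitons in dipolar condensates*, arXiv:1509.00615.

[5] M. J. Edmonds, T. Bland, D. H. J. O'Dell, and N. G. Parker, *Exploring the stability and dynamics of dipolar matter-wave dark solitons*, arXiv:1603.01423.

[6] A. de Laire and P. Mennuni, *Traveling waves for some nonlocal 1D Gross–Pitaevskii equations with nonzero conditions at infinity*, arXiv:1812.08713.

[7] A. de Laire and S. López-Martínez, *Existence and decay of traveling waves for the nonlocal Gross–Pitaevskii equation*, arXiv:2111.05828.

[8] A. de Laire and S. López-Martínez, *Gray and black solitons of nonlocal Gross–Pitaevskii equations: existence, monotonicity and nonlocal-to-local limit*, preprint.

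[9] W. Królikowski and O. Bang, *Solitons in nonlocal nonlinear media: exact results*, arXiv:nlin/0006028.

[10] A. de Laire and E. Le Quiniou, *Exotic traveling waves for a quasilinear Schrödinger equation with nonzero background*, arXiv:2311.08918.

[11] E. Le Quiniou, *Stability and instability of the quasilinear Gross–Pitaevskii dark solitons*, arXiv:2402.18316.

[12] A. de Laire, *Global well-posedness for a nonlocal Gross–Pitaevskii equation with non-zero condition at infinity*, arXiv:0907.5227.

[13] I. V. Barashenkov, Phys. Rev. Lett. **77**, 1193 (1996).

[14] M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **74**, 160 (1987).

[15] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed. (De Gruyter, Berlin, 2012).

[16] B. Gidas, W.-M. Ni, and L. Nirenberg, Commun. Math. Phys. **68**, 209 (1979).
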